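\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\f}{\mathbf f}\newcommand{\g}{\mathbf g}\newcommand{\cS}{\mathcal S}\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\diam}{diam}
\newtheorem{theo}{Theorem}\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}\newtheorem{proposition}{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\title{Global rigidity and loss of memory for Anosov families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An Anosov family is a sequence of diffeomorphisms whose compositions are uniformly hyperbolic. Its members need not be close, homotopic, or individually Anosov. We prove the Franks--Manning theorem for such sequences on tori of every dimension: the induced sequence of integer matrices is uniformly hyperbolic, and the family is conjugate to it by uniformly bi-H\"older homeomorphisms. We also show that mixing, which is usually assumed in this setting, is automatic on every manifold whose Anosov diffeomorphisms are transitive. On such a manifold every Anosov family loses memory exponentially fast and satisfies a strong law of large numbers.
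\end{abstract}

\section{Introduction}

When the law of evolution of a system changes with time, iteration of one map is replaced by composition of a sequence of maps. The counterpart of an Anosov diffeomorphism is then a hyperbolic sequence \cite{Bak}, or \emph{Anosov family} \cite{AF}. The local theory of hyperbolicity carries over to these sequences, because it only uses estimates along orbits.

The global theory is a different matter. By the theorem of Franks and Manning \cite{Fr1,Man}, an Anosov diffeomorphism of a torus is conjugate to a linear one, and is therefore mixing. The proof counts periodic points and uses the spectral decomposition. An arbitrary sequence has neither. Its past and its future may have nothing in common, and its homotopy class may change at every step. This leaves two basic problems.
\begin{itemize}
\item Is every Anosov family on a torus conjugate to the sequence of its linear parts?
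\item Does uniform hyperbolicity alone force a sequence to forget its initial distribution?
\end{itemize}
We answer the first question affirmatively in every dimension. We answer the second affirmatively on every manifold whose Anosov diffeomorphisms are transitive, a class which includes all infranilmanifolds. We do \emph{not} assume that the maps vary slowly, stay near a fixed map, preserve volume, or are chosen by a stationary process.

Section~\ref{sec:results} contains the statements, a discussion of earlier work and an outline of the argument. Section~\ref{sec:app} gives applications, and Section~\ref{sec:proof} gives the proofs.

\section{Statements of the Results}\label{sec:results}

Let $M$ be a closed connected Riemannian manifold of dimension $d$, with normalised volume $m$. For a sequence $\f=(f_n)_{n\in\Z}$ of diffeomorphisms of $M$, let $f_{i,n}$ be the map from time $i$ to time $n$. Thus $f_{i,n}=f_{n-1}\circ\dots\circ f_i$ for $i<n$, $f_{n,n}=\mathrm{id}$ and $f_{n,i}=f_{i,n}^{-1}$. Fix $R,C_0\ge1$, $\alpha\in(0,1]$, $\lambda\in(0,1)$ and $0<u<d$. We call $\f$ an \emph{Anosov family} with these constants if the following hold.
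\begin{itemize}
\item[(AF1)] The $C^{1+\alpha}$ norms of $f_n$ and $f_n^{-1}$ are at most $R$.
\item[(AF2)] There are splittings $TM=E^u_n\oplus E^s_n$, with $\dim E^u_n=u$, such that $Df_n$ maps $E_n^u$ to $E_{n+1}^u$ and $E_n^s$ to $E_{n+1}^s$, and
\[
\|Df_{n,n+k}|_{E^s_n}\|\le C_0\lambda^k,\qquad \|Df_{n,n-k}|_{E^u_n}\|\le C_0\lambda^k\qquad(k\ge0).
\]
\end{itemize}
We write $\Omega$ for the set of all Anosov families on $M$ with these constants. When $M=\T^d=\R^d/\Z^d$, we write $A_n\in GL(d,\Z)$ for the action of $f_n$ on the fundamental group, and define $A_{i,n}$ in the same way as $f_{i,n}$.

\begin{theo}\label{thmA}
Let $M=\T^d$. There are $K>0$ and $\gamma\in(0,1)$, depending only on $\Omega$, such that for every $\f\in\Omega$:
\begin{enumerate}
\item[(1)] there are $A_n$-equivariant splittings $\R^d=V^u_n\oplus V^s_n$, with $\dim V_n^u=u$, such that
\[
\|A_{n,n+k}|_{V^s_n}\|\le K\lambda^k,\qquad\|A_{n,n-k}|_{V^u_n}\|\le K\lambda^k\qquad(k\ge0);
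\]
\item[(2)] there are homeomorphisms $h_n$ of $\T^d$, homotopic to the identity, such that
\[
h_{n+1}\circ f_n=A_n\circ h_n\qquad(n\in\Z);
\]
\item[(3)] $h_n$ and $h_n^{-1}$ are $\gamma$-H\"older with constant $K$, and $h_n$ takes the stable and unstable foliations at time $n$ to the linear foliations parallel to $V^s_n$ and $V^u_n$.
\end{enumerate}
\end{theo}

The second theorem uses one hypothesis on the manifold.
\begin{itemize}
\item[(T)] Every Anosov diffeomorphism of $M$ with $u$-dimensional unstable bundle is transitive.
\end{itemize}
This holds on infranilmanifolds, in particular on tori \cite{Man}. It holds on every $M$ when $u\in\{1,d-1\}$ \cite{New}, hence whenever $d\le3$. It is a classical conjecture that it always holds.

\begin{theo}\label{thmB}
Assume (T). Then for every $\f\in\Omega$:
\begin{enumerate}
\item[(1)] for each $\eps>0$ there is $N$, depending only on $\eps$ and $\Omega$, such that $f_{n,n+k}(B(x,\eps))$ is $\eps$-dense for all $x$, $n$ and $k\ge N$;
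\item[(2)] there are probability measures $\mu_n$ with $(f_n)_*\mu_n=\mu_{n+1}$ such that, for $\gamma\in(0,1]$, all $\rho,\varphi\in C^\gamma(M)$ and all $i\le n$,
\[
\Big|\int\rho\cdot(\varphi\circ f_{i,n})\,dm-\int\rho\,dm\int\varphi\,d\mu_n\Big|\le K\theta^{\,n-i}\|\rho\|_{C^\gamma}\|\varphi\|_{C^\gamma},
\]
where $K>0$ and $\theta\in(0,1)$ depend only on $\gamma$ and $\Omega$;
\item[(3)] for $m$-almost every $x$ and every continuous $\varphi$,
\[
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\Big(\varphi(f_{0,j}x)-\int\varphi\,d\mu_j\Big)=0 .
\]
\end{enumerate}
\end{theo}

Part (2) is loss of memory: any two H\"older probability densities evolve exponentially fast towards the same sequence of measures. Part (3) says that these measures describe the time averages of almost every orbit.

\begin{remark}
Constant sequences show that (T) is necessary for Part (1) of Theorem~\ref{thmB}.
\end{remark}

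\begin{remark}
We prove the classification on tori only. On other infranilmanifolds Theorem~\ref{thmB} applies, but we do not obtain a conjugacy. The constants come from compactness arguments and are not explicit.
\end{remark}

\subsection{Historical comments}

Bakhtin \cite{Bak} developed a statistical theory of hyperbolic sequences. Arnoux and Fisher \cite{AF} introduced Anosov families and studied the linear ones on $\T^2$ in detail. Invariant manifolds are treated in \cite{Ace}, and stability under small perturbations in \cite{CRV}.

The closest rigidity results concern fibrewise Anosov maps of bundles over a connected base \cite{FG,Zha}, where the action on the fundamental group of the fibre is locally constant along the base. Brown and Shi \cite{BS} study simultaneous linearisation of random Anosov diffeomorphisms under assumptions on their Lyapunov exponents. In Theorem~\ref{thmA} the matrices $A_n$ vary arbitrarily, and their joint hyperbolicity is a conclusion.

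For sequences of smooth expanding maps, loss of memory needs no mixing hypothesis \cite{OSY}. In the results for invertible systems known to us, mixing is either inherited from a fixed map or assumed. Stenlund \cite{Ste} treats slowly varying transitive Anosov diffeomorphisms of surfaces, and \cite{DFGV} treats random perturbations of one map. Huang, Lian and Lu \cite{HLL} and Liu \cite{Liu} allow large changes but assume topological mixing on fibres. Securing enough mixing is also the obstacle to loss of memory for aperiodic billiards, see \cite[Section 8.4]{DL}. Theorem~\ref{thmB} removes this obstacle for smooth uniformly hyperbolic sequences under (T).

\subsection{Strategy of the Proof}

The set $\Omega$ is compact, so every family contains long blocks which almost close up. The composition along such a block is an Anosov diffeomorphism. We show that a non-dense unstable leaf would give one of these diffeomorphisms a trapping region, contradicting (T). Hence all leaves are uniformly dense. Theorem~\ref{thmB} then follows by coupling, in the manner of \cite{You,BL,Ste}.

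Closing blocks does not prove Theorem~\ref{thmA}, since a transition from one regime to another may lie in no closed block. For Part (1) we use density of the leaves to construct a smooth closed form which is positive on $E^u$. This is a variant of the currents of Ruelle and Sullivan \cite{RS,Sul}. It shows that $\Lambda^uA_{0,k}$ grows as fast as unstable volume, while $\Lambda^{u\pm1}A_{0,k}$ grow exponentially more slowly. The series of Franks \cite{Fr2} then gives a semiconjugacy. Chain recurrence \cite{Con} and the Franks--Manning theorem show that it is injective for limit families. It is therefore locally injective for every family, and a degree argument finishes the proof.

\section{Applications}\label{sec:app}

\paragraph{Arbitrary switching.} Let $g_1,\dots,g_r$ be $C^{1+\alpha}$ diffeomorphisms of $\T^d$ which satisfy the cone criterion for hyperbolicity with a common pair of cone fields and a common metric. All sequences of these maps belong to one class $\Omega$. By Theorem~\ref{thmA}, all products of their linear parts are uniformly hyperbolic. If one lift of each $g_i$ is fixed, the series \eqref{series} below depends continuously on the sequence. So the skew product over the full shift is topologically conjugate to the linear skew product. By Theorem~\ref{thmB}, memory is lost at one rate for \emph{every} switching signal.

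\paragraph{Driven systems.} Consider a skew product $(b,x)\mapsto(Sb,f_bx)$ over a homeomorphism $S$ of a compact space, uniformly $C^{1+\alpha}$ and uniformly hyperbolic along the fibres. Under (T), Part (1) of Theorem~\ref{thmB} says that it is topologically mixing on fibres, whatever $S$ is. The corresponding hypothesis of \cite{HLL,Liu} is thus automatic on surfaces, tori and infranilmanifolds.

\paragraph{Straightening the foliations of two different maps.} Let $F,G$ be $C^{1+\alpha}$ Anosov diffeomorphisms of $\T^d$ with linear parts $A,B$, and suppose that $E^u_F\oplus E^s_G=T\T^d$. Put $f_n=F$ for $n<0$ and $f_n=G$ for $n\ge0$. Transporting this splitting from time $0$ gives (AF2). Indeed, the forward images of $E_F^u$ stay uniformly transverse to $E^s_G$, and symmetrically in the past. Theorem~\ref{thmA} shows that the unstable space of $A$ is complementary to the stable space of $B$. It also gives a single homeomorphism which makes both the unstable foliation of $F$ and the stable foliation of $G$ linear.

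\section{Proof}\label{sec:proof}

Throughout, $C$ and $c$ denote positive constants which depend only on $\Omega$ and on choices already made.

\subsection{Preliminaries}

Give $\Omega$ a metric inducing the product of the $C^1$ topologies, and let $\sigma$ be the shift. The inequalities in (AF2) pass to limits and determine the splitting. So, by the Arzel\`a--Ascoli theorem, $\Omega$ is compact, the splitting depends continuously on $(\f,x)$, and its angle is bounded below. The inverse sequence $(f_{-n-1}^{-1})$ is an Anosov family with the two bundles exchanged.

We use the following standard facts of the local theory, with constants uniform on $\Omega$. Their usual proofs \cite{KH,Mane} are estimates along orbits and apply to sequences, see also \cite{Bak,Ace}.
\begin{itemize}
\item[(P1)] $E^s_n$ and $E^u_n$ are tangent to equivariant foliations $W^s_n$ and $W^u_n$. Their leaves are complete, and are the stable and unstable sets. Local leaves are uniformly $C^{1+\alpha}$ discs which depend continuously on $(\f,x)$. Write $W^s_r(x)$ and $W^u_r(x)$ for leaf balls of radius $r$, omitting the time. For $r\ge1$ their leaf volume lies between $c$ and $Cr^C$.
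\item[(P2)] For each small $\delta>0$ there is $\eps>0$ such that $W^s_\delta(x)\cap W^u_\delta(y)$ is a single point $[x,y]$ whenever $\dist(x,y)\le\eps$.
\item[(P3)] For some $\beta>0$, the function $\log|\det Df_n|_{E^u_n}|$ is $\beta$-H\"older. Local stable and unstable holonomies are $\beta$-H\"older and absolutely continuous, and the logarithms of their Jacobians are bounded and $\beta$-H\"older. In a box $[D^u,D^s]$, where $D^u$ and $D^s$ are small leaf balls about one point, $m$ has a density with respect to the product of the leaf volumes whose logarithm is bounded and $\beta$-H\"older.
\item[(P4)] There is $\eps_0>0$ such that $\dist(f_{0,j}x,f_{0,j}y)\le\eps_0$ for all $|j|\le k$ implies $\dist(x,y)\le C\lambda^k$. For each $\eps>0$ there is $\eta>0$ such that every $\eta$-pseudo-orbit stays within $\eps$ of an orbit. Both statements also hold in the universal cover.
\end{itemize}
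We also use two global results.

\begin{theorem}[\cite{Fr1,Man}]\label{FM}
The linear part of an Anosov diffeomorphism of $\T^d$ is hyperbolic, and the diffeomorphism is conjugate to it by a homeomorphism homotopic to the identity.
\end{theorem}

In particular, a lift of such a diffeomorphism to $\R^d$ has no two distinct full orbits at bounded distance. Let $s_1\ge\dots\ge s_d$ denote singular values.

\begin{theorem}[\cite{BG}]\label{BG}
A continuous $GL(d,\R)$ cocycle over a homeomorphism of a compact space has a dominated splitting of index $u$ if and only if the ratio $s_{u+1}/s_u$ of its $k$-step products tends to zero exponentially in $k$, uniformly in the base point.
\end{theorem}

An \emph{$\eta$-chain} for a homeomorphism $\Phi$ is a sequence $z_0,\dots,z_p$, with $p\ge1$, such that $\dist(\Phi z_i,z_{i+1})<\eta$. It is \emph{closed} if $z_p=z_0$. A point is \emph{chain recurrent} if it lies on a closed $\eta$-chain for every $\eta>0$. In a compact space every $\alpha$- or $\omega$-limit set is \emph{chain transitive}: any two of its points are joined within it by an $\eta$-chain, for every $\eta>0$ \cite{Con}.

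\subsection{Closing and Density of Leaves}

\begin{lemma}\label{closing}
There is $\eta_0>0$ with the following property. Let $\f^0,\dots,\f^p=\f^0$ be a closed $\eta_0$-chain of $\sigma$ in $\Omega$, and let $g_i$ be the time-zero map of $\f^i$, with indices modulo $p$. Then $(g_i)_{i\in\Z}$ is an Anosov family with the same $u$, and with constants independent of the chain. In particular $g_{p-1}\circ\dots\circ g_0$ is an Anosov diffeomorphism.
\end{lemma}

\begin{proof}
Fix $\lambda<\lambda_1<\lambda_2<1$. For $v=v^u+v^s\in E^u_0\oplus E^s_0$ put
\[
|v^s|_\f=\sum_{k\ge0}\lambda_1^{-k}|Df_{0,k}v^s|,\qquad |v^u|_\f=\sum_{k\ge0}\lambda_1^{-k}|Df_{0,-k}v^u|,\qquad |v|_\f=\max(|v^s|_\f,|v^u|_\f).
\]
These norms are continuous in $\f$ and uniformly equivalent to the Riemannian norm. They satisfy $|Df_0v^s|_{\sigma\f}\le\lambda_1|v^s|_\f$ and $|Df_0v^u|_{\sigma\f}\ge\lambda_1^{-1}|v^u|_\f$.

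Define cones $\mathcal C^u_\f=\{|v^s|_\f\le|v^u|_\f\}$ and $\mathcal C^s_\f=\{|v^u|_\f\le|v^s|_\f\}$. By uniform continuity there is $\eta_0$ such that, whenever $\dist(\sigma\f,\g)<\eta_0$, the map $Df_0$ sends $\mathcal C^u_\f$ strictly into $\mathcal C^u_\g$ and $Df_0^{-1}$ sends $\mathcal C^s_\g$ strictly into $\mathcal C^s_\f$. In both cases the norm is expanded by at least $\lambda_2^{-1}$. The cone criterion gives (AF2) for $(g_i)$. The splitting is periodic because it is unique.
\end{proof}

\begin{proposition}\label{dense}
Assume (T). For every $\eps>0$ there is $L$ such that $W^u_L(x)$ and $W^s_L(x)$ are $\eps$-dense, for every $\f\in\Omega$, every time and every $x$.
\end{proposition}

\begin{proof}
We first show that every unstable leaf is dense. Let $\Lambda$ be the closure of a leaf of $W^u_0$, and suppose that $x\notin\Lambda$. By (P1), the closed sets $\Lambda_n=f_{0,n}\Lambda$ are unions of unstable leaves. By (P2) there is $r>0$ such that $W^s_1(y)$ meets $\Lambda_n$ whenever $\dist(y,\Lambda_n)\le r$. Hence
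\begin{equation}\label{attract}
\dist(y,\Lambda_n)\le r\quad\Longrightarrow\quad\dist(f_{n,n+k}y,\Lambda_{n+k})\le C_0\lambda^k\qquad(k\ge0).
\end{equation}
Taking $y=f_{0,n}x$ and $k=-n$ shows that $\dist(f_{0,n}x,\Lambda_n)>r$ for all sufficiently negative $n$.

Both $\Omega$ and the space of compact subsets of $M$, with the Hausdorff distance $d_H$, are compact. So we can choose two such negative times $n<n+p$ with
\[
C_0\lambda^p<r/8,\qquad \dist(\sigma^{n+p}\f,\sigma^n\f)<\eta_0,\qquad d_H(\Lambda_{n+p},\Lambda_n)<r/8 .
\]
By Lemma~\ref{closing}, $g=f_{n,n+p}$ is Anosov. Let $U$ be the open $r/2$-neighbourhood of $\Lambda_n$. Then $U\ne M$, and $g(\overline U)\subset U$ by \eqref{attract}. Since $M$ is connected, the open set $U\setminus g(\overline U)$ is non-empty. It is disjoint from all its forward images, which contradicts (T).

For uniformity, cover $M$ by finitely many open balls of radius $\eps/2$. By (P1), the pairs $(\f,x)$ for which $W^u_L(x)$ meets all of these balls form an open set. These open sets increase with $L$ and cover the compact space $\Omega\times M$, so one of them is the whole space. The statement for stable leaves follows by passing to inverse sequences.
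\end{proof}

The set $f_{n,n+k}(B(x,\eps))$ contains an unstable ball of radius $\eps C_0^{-1}\lambda^{-k}$. So Proposition~\ref{dense} proves Part (1) of Theorem~\ref{thmB}.

\subsection{Proof of Theorem A}

Now $M=\T^d$, so (T) holds by Theorem~\ref{FM}.

\subsubsection{Positive closed forms}

Let $\Omega_+\subset\Omega$ consist of the families for which $E^u_0$, and hence every $E_n^u$ and $E_n^s$, is orientable. It is compact and shift invariant. For $\f\in\Omega_+$, let $\xi^u_0$ and $\xi^s_0$ be unit multivector fields orienting $E^u_0$ and $E^s_0$, with $\xi^u_0\wedge\xi^s_0$ positively oriented. Orient $E^u_k$ by transport from time $0$, and call the resulting unit field $\xi^u_k$. Let $e$ be the continuous $u$-form with $e(\xi^u_0)=1$ which vanishes whenever one argument lies in $E^s_0$. Put
\[
J_k=|\det Df_{0,k}|_{E^u_0}|,\qquad I_k=\int J_k\,dm\qquad(k\ge0).
\]
On $\Lambda^aE^u_0\otimes\Lambda^bE^s_0$ the norm of the derivative is at most $CJ_k\lambda^{k(u-a+b)}$. The exponent $u-a+b$ is at least $1$ unless $(a,b)=(u,0)$. Therefore
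\begin{equation}\label{minors}
\|\Lambda^{u\pm1}Df_{0,k}\|\le C\lambda^kJ_k ,
\end{equation}
and every $u$-form $\zeta$ satisfies
\begin{equation}\label{pullback}
f_{0,k}^*\zeta=\big(\zeta(\xi^u_k)\circ f_{0,k}\big)J_k\,e+O\big(\lambda^kJ_k\|\zeta\|_\infty\big).
\end{equation}

\begin{lemma}\label{forms}
There is a finite collection of smooth closed forms with the following property. For every $\f\in\Omega_+$ and every choice of orientations, it contains a $u$-form $\omega$ and a $(d-u)$-form $\omega'$ such that $\omega(\xi_0^u)\ge1$ and $\omega'(\xi_0^s)\ge1$ everywhere.
\end{lemma}

\begin{proof}
Strict positivity on $E^u_0$ is an open condition on $\f$. By compactness and passage to inverse sequences, it is enough to find one smooth closed $\omega$ with $\omega(\xi^u_0)>0$ for a given $\f$.

Again by compactness, there are smooth $u$-forms $\zeta_k$, bounded in $C^1$, with $1\le\zeta_k(\xi^u_k)\le2$. They need not be closed. Define
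\[
b_k=I_k^{-1}f_{0,k}^*\zeta_k,\qquad \tau_k=I_k^{-1}\big(\zeta_k(\xi^u_k)\circ f_{0,k}\big)J_k\,m .
\]
The positive measures $\tau_k$ have mass in $[1,2]$. Let $\tau$ be a weak limit point. By \eqref{pullback}, $b_k$ converges to $e\tau$ along the corresponding subsequence. By \eqref{minors}, $db_k=I_k^{-1}f_{0,k}^*d\zeta_k$ has $L^1$ norm $O(\lambda^k)$. Thus $e\tau$ is a closed form with measure coefficients.

We claim that $\tau$ has full support. By (P3), the values of $J_k$ on a local stable leaf have bounded ratio, uniformly in $k$. Fix a box $[D^u,D^s]$ and a non-empty open set $U'\subset D^s$. The product structure of $m$ gives
\[
\tau_k([B,D^s])\le C(U')\,\tau_k([B,U'])\qquad\text{for all Borel }B\subset D^u\text{ and all }k .
\]
For small open $B$ and $U'$, passing to the limit gives $\tau([B,D^s])\le C(U')\tau([\overline B,\overline{U'}])$. So $\supp\tau$ contains the stable plaque through each of its points in the box. It is therefore a union of stable leaves, and it equals $\T^d$ by Proposition~\ref{dense}.

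Choose a smooth $\chi\ge0$ with $\chi(0)>0$. Take its support so small that $e_y(\xi^u_0(x))\ge1/2$ whenever $\chi(x-y)\ne0$. The convolution $\omega=\chi*(e\tau)$ is smooth and closed, and
\[
\omega_x(\xi^u_0(x))\ge\tfrac12\int\chi(x-y)\,d\tau(y)>0 .\qedhere
\]
\end{proof}

\subsubsection{Hyperbolicity of the linear parts}

\begin{proof}[Proof of Part (1) of Theorem~\ref{thmA}]
A closed form on $\T^d$ is cohomologous to its average. Applying this to pullbacks of constant forms gives
\begin{equation}\label{average}
\Lambda^jA_{0,k}=\int\Lambda^jDf_{0,k}\,dm\qquad(0\le j\le d).
\end{equation}
In particular $\f\mapsto A_0$ is continuous on $\Omega$ and takes finitely many values.

Suppose first that $\f\in\Omega_+$. Take $\omega_k$ and $\omega'$ from Lemma~\ref{forms}, with $\omega_k(\xi^u_k)\ge1$ and $\omega'(\xi^s_0)\ge1$. We have $(e\wedge\omega')(\xi^u_0\wedge\xi^s_0)=\omega'(\xi^s_0)\ge1$, so $e\wedge\omega'$ is at least the volume form. By \eqref{pullback},
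\[
\int f_{0,k}^*\omega_k\wedge\omega'\ge(1-C\lambda^k)I_k .
\]
The integral depends only on cohomology classes, so it is at most $C\|\Lambda^uA_{0,k}\|$. Hence $I_k\le C\|\Lambda^uA_{0,k}\|$ for $k\ge k_0$, with $k_0$ uniform. Now \eqref{minors} and \eqref{average} give
\[
\|\Lambda^{u\pm1}A_{0,k}\|\le C\lambda^k\|\Lambda^uA_{0,k}\| .
\]
Since $\|\Lambda^jA\|=s_1(A)\cdots s_j(A)$, this means that
\begin{equation}\label{gap}
s_u(A_{0,k})\ge c\lambda^{-k},\qquad s_{u+1}(A_{0,k})\le C\lambda^k .
\end{equation}
After adjusting the constants, \eqref{gap} holds for all $k\ge0$.

For general $\f\in\Omega$, lift every $f_n$ to the torus $\R^d/2\Z^d$. The lifted family has the same linear parts and uniform constants. Its unstable bundle is orientable, because every homomorphism $\Z^d\to\Z/2\Z$ vanishes on $2\Z^d$. So \eqref{gap} holds on all of $\Omega$.

Theorem~\ref{BG} gives a continuous dominated splitting $V^u\oplus V^s$ over $\Omega$, whose angle is bounded below. The singular values of $A_{0,k}$ are comparable to those of its two restrictions. By domination, for large $k$ the $u$ largest of these belong to $V^u$. Part (1) now follows from \eqref{gap}.
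\end{proof}

\subsubsection{The conjugacy}

Choose lifts $F_n=A_n+p_n$ of $f_n$ to $\R^d$ with $F_n(0)\in[0,1)^d$. The functions $p_n$ are periodic and uniformly bounded in $C^1$. Let $\Pi^u_n$ and $\Pi^s_n$ be the projections of the splitting $V^u_n\oplus V^s_n$, and set
\begin{equation}\label{series}
w_n=\sum_{j\ge n}A_{j+1,n}\Pi^u_{j+1}\,p_j\circ F_{n,j}-\sum_{j<n}A_{j+1,n}\Pi^s_{j+1}\,p_j\circ F_{n,j}.
\end{equation}
The term with index $j$ is periodic, has size $O(\lambda^{|j-n|})$, and has Lipschitz constant at most $C^{|j-n|+1}$. So the $w_n$ are periodic, uniformly bounded and uniformly H\"older. They satisfy $A_nw_n-w_{n+1}\circ F_n=p_n$. Hence $H_n=\mathrm{id}+w_n$ satisfies
\[
H_{n+1}\circ F_n=A_n\circ H_n ,
\]
and descends to a map $h_n$ of $\T^d$ which is homotopic to the identity.

Let $R_0$ be twice a uniform bound for $|w_n|$. By Part (1), $H_0(x)=H_0(y)$ if and only if the full orbits of $x$ and $y$ stay at bounded distance, and that distance is then at most $R_0$. These pairs form the compact set
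\[
\cK=\big\{(\f,x,v)\in\Omega\times\T^d\times\R^d:\ |F_{0,j}(\tilde x+v)-F_{0,j}(\tilde x)|\le R_0\text{ for all }j\in\Z\big\},
\]
where $\tilde x$ lifts $x$. The differences do not depend on any choice of lifts. The formula
\[
\Phi(\f,x,v)=\big(\sigma\f,\ f_0x,\ F_0(\tilde x+v)-F_0(\tilde x)\big)
\]
defines a homeomorphism of $\cK$. We must show that $v=0$ on $\cK$.

\begin{lemma}\label{recurrent}
Every chain recurrent point of $\Phi$ has $v=0$.
\end{lemma}

\begin{proof}
Suppose that a chain recurrent point has $v_0\ne0$. Take a closed $\eta$-chain $(\f^i,x_i,v_i)$ through it, and extend the chain periodically. For small $\eta$, Lemma~\ref{closing} gives a periodic Anosov family $(g_i)$ whose constants do not depend on $\eta$. Choose a periodic sequence of lifts $G_i$, and lift $(x_i)$ to an $\eta$-pseudo-orbit $(\tilde x_i)$ of $(G_i)$. Then $(\tilde x_i+v_i)$ is a $2\eta$-pseudo-orbit.

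If $\eta$ is small enough, (P4) provides true orbits within $|v_0|/3$ of these two pseudo-orbits. They are distinct and stay at bounded distance. This contradicts Theorem~\ref{FM} for $g_{p-1}\circ\dots\circ g_0$, where $p$ is the length of the chain.
\end{proof}

\begin{lemma}\label{limit}
Let $Y\subset\Omega$ be the $\alpha$- or $\omega$-limit set of a family under $\sigma$. Every point of $\cK$ lying over $Y$ has $v=0$.
\end{lemma}

\begin{proof}
We first show that $\Delta=Y\times\T^d\times\{0\}$ is chain transitive. Fix $(\g,x)$ and $(\g',x')$ in $Y\times\T^d$, and a small $\eta>0$. Take $N$ from Part (1) of Theorem~\ref{thmB} with $\eps=\eta$. Join $\sigma^N\g$ to $\g'$ by an $\eta$-chain in $Y$, and let $y$ be the preimage of $x'$ under the composition of the time-zero maps along this chain. There is $x_1\in B(x,\eta)$ with $g_{0,N}x_1$ within $\eta$ of $y$. Follow the orbit of $x_1$ for $N$ steps, jump to $y$, and then follow the chain. This gives a $C\eta$-chain in $\Delta$ from $(\g,x,0)$ to $(\g',x',0)$.

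Now let $z\in\cK$ lie over $Y$. Its two limit sets lie over $Y$ and consist of chain recurrent points. By Lemma~\ref{recurrent} they lie in $\Delta$. We can follow the orbit of $z$ until it is near $\Delta$, cross $\Delta$ by a chain, and return along the past orbit of $z$. So $z$ is chain recurrent, and Lemma~\ref{recurrent} applies to it.
\end{proof}

\begin{proof}[Proof of Parts (2) and (3) of Theorem~\ref{thmA}]
Fix $\f\in\Omega$. By Lemma~\ref{limit} and compactness of $\cK$, there is $n_0$ such that all fibres of $H_n$ have diameter at most $\eps_0$ when $|n|\ge n_0$. Suppose that $H_0(x)=H_0(y)$, and that $x,y$ are close enough for their orbits to be $\eps_0$-close for $|n|\le n_0$. The orbits are then $\eps_0$-close at all times, so $x=y$ by (P4).

Thus $h_0$ is locally injective. By invariance of domain it is a local homeomorphism of $\T^d$, hence a covering map. It induces the identity on the fundamental group, so it is a homeomorphism. The same holds for each $h_n$, which proves Part (2).

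We now know that $v=0$ on $\cK$. By compactness there is $N$, uniform on $\Omega$, such that $|F_{0,j}x-F_{0,j}y|\le R_0+1$ for $|j|\le N$ implies $|x-y|\le\eps_0$. Let $Q>1$ bound all the norms $\|A_n^{\pm1}\|$, and let $k>N$. If $|H_0x-H_0y|\le Q^{-k}$, the orbits of $x$ and $y$ are $(R_0+1)$-close for $|j|\le k$. They are therefore $\eps_0$-close for $|j|\le k-N$, and (P4) gives $|x-y|\le C\lambda^{k-N}$. So the maps $h_n^{-1}$ are uniformly H\"older.

Finally, conjugacies which are equicontinuous together with their inverses preserve stable and unstable sets. This gives the statement about foliations.
\end{proof}

\subsection{Proof of Theorem B}

Part (1) was proved above. Decrease $\beta$ in (P3) so that $\beta\le\gamma$. For a function $\psi$ on an unstable leaf $W$, with intrinsic distance $d_W$, put
\[
|\psi|_W=\sup_{0<d_W(x,y)\le1}\frac{|\psi(x)-\psi(y)|}{d_W(x,y)^\beta},\qquad\|\psi\|_W=\sup|\psi|+|\psi|_W .
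\]
Let $\cS_n(a)$ be the set of probability measures $\pi=\varrho\vol_W$, where $W$ is an entire leaf of $W^u_n$, $\varrho>0$ and $|\log\varrho|_W\le a$. Working with entire leaves avoids boundary terms. By (P1), for each $x$ the density proportional to $e^{-d_W(x,\cdot)}$ defines a measure $\pi_x\in\cS_n(1)$. This density is at least $c$ on $W^u_1(x)$.

The density of $(f_{n,n+k})_*\pi$ is obtained by dividing $\varrho$ by the unstable Jacobian and composing with $f_{n+k,n}$. Backward contraction and (P3) give $C_1\ge1$ such that
\begin{equation}\label{recover}
(f_{n,n+k})_*\cS_n(a')\subset\cS_{n+k}\big(C_1\lambda^{\beta k}a'+C_1\big)\qquad(k\ge0,\ a'>0).
\end{equation}
Fix $a=2C_1$. Choose $N$ such that $\cS_n(a+1)$ is mapped into $\cS_{n+k}(a)$ for every $k\ge N$.

\begin{lemma}\label{couple}
There are $\kappa\in(0,1)$ and probability measures $\nu_n$ on local unstable leaves such that every $\pi\in\cS_n(a)$ can be written as
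\[
\pi=\kappa\sum_P q_P\nu_P+(1-\kappa)\pi',\qquad q_P\ge0,\quad\sum_Pq_P=1,\quad\pi'\in\cS_n(a+1).
\]
Here each $\nu_P$ is the image of $\nu_n$ under a holonomy which moves points by stable distance at most $1$.
\end{lemma}

\begin{proof}
Fix a box $[D^u,D^s]$ of a definite small size at time $n$. Let $\nu_n$ have a uniformly Lipschitz density supported in the middle half of $D^u$. Write $\pi=\varrho\vol_W$, and let $P$ range over the plaques $[D^u,y_P]$, with $y_P\in D^s$, which are contained in $W$. These plaques are disjoint. By (P3), the holonomy image $\nu_P$ of $\nu_n$ on $P$ has a density $\chi_P$ which, extended by zero, satisfies $\|\chi_P\|_W\le C$.

By Proposition~\ref{dense} and (P2), the balls $W^u_L(y_P)$ cover $W$ for a uniform $L$. Put $Z=\sum_P\varrho(y_P)$. The density $\varrho$ varies by a bounded factor on each of these balls, and each plaque has volume at least $c$. Therefore
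\[
1\le\sum_P\pi(W^u_L(y_P))\le CZ,\qquad Z\le C\sum_P\pi(P)\le C .
\]
Set $q_P=\varrho(y_P)/Z$ and $\psi=\sum_Pq_P\chi_P/\varrho$. The summands have disjoint supports and uniformly bounded norms, so $\|\psi\|_W\le C$. Moreover $\psi\pi=\sum_Pq_P\nu_P$ is a probability measure. For a small uniform $\kappa$, the measure $\pi'=(1-\kappa)^{-1}(1-\kappa\psi)\pi$ belongs to $\cS_n(a+1)$.
\end{proof}

\begin{proof}[Proof of Part (2) of Theorem~\ref{thmB}]
Fix $n$, and fix $\varphi$ with $\|\varphi\|_{C^\beta}\le1$. For $i\le n$ put
\[
X_i=\{\pi(\varphi\circ f_{i,n}):\pi\in\cS_i(a)\},\qquad D_i=\diam X_i\le2 .
\]
By stable contraction, the measures in Lemma~\ref{couple} satisfy
\[
|\nu_P(\varphi\circ f_{i,n})-\nu_i(\varphi\circ f_{i,n})|\le C\lambda^{\beta(n-i)}.
\]
If $i+N\le n$, then $\pi'(\varphi\circ f_{i,n})\in X_{i+N}$. Hence
\[
D_i\le(1-\kappa)D_{i+N}+C\lambda^{\beta(n-i)} ,
\]
and so $D_i\le C\theta^{n-i}$ for some uniform $\theta\in(0,1)$.

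We also have $X_{i'}\subset X_i$ for $i'\le i-N$. Thus, for any choice of $\pi_i\in\cS_i(a)$, the measures $(f_{i,n})_*\pi_i$ converge weakly as $i\to-\infty$. The limit $\mu_n$ is independent of this choice, and $(f_n)_*\mu_n=\mu_{n+1}$. Every element of $X_i$ is within $C\theta^{n-i}$ of $\mu_n(\varphi)$.

Now let $\pi\in\cS_i(a')$ be carried by $W$, and let $\|\psi\|_W\le1$. After normalisation, $(2+\psi)\pi$ belongs to $\cS_i(a'+1)$. By \eqref{recover}, this class is mapped into the class with constant $a$ within a time depending only on $a'$. Apply the last estimate to $(2+\psi)\pi$ and to $\pi$, and subtract. By homogeneity, for all $\psi$ and $\varphi$,
\begin{equation}\label{leaf}
\big|\pi\big(\psi\cdot(\varphi\circ f_{i,n})\big)-\pi(\psi)\mu_n(\varphi)\big|\le C(a')\,\theta^{n-i}\|\psi\|_W\|\varphi\|_{C^\beta}.
\end{equation}

Finally, take a uniformly Lipschitz partition of unity subordinate to a bounded number of boxes at time $i$. By (P3), $\rho\,m$ is an integral of measures on unstable plaques, with compactly supported H\"older densities. Dividing each density by that of $\pi_x$, where $x$ is a point of the plaque, gives
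\begin{equation}\label{disint}
\rho\,m=\int\psi_t\,\pi_t\,d\ell(t),\qquad\pi_t\in\cS_i(1),\qquad\|\psi_t\|_{W_t}\le C\|\rho\|_{C^\beta}.
\end{equation}
Here $W_t$ is the leaf carrying $\pi_t$, and $\ell$ has total mass at most $C$. Integrating \eqref{leaf} over $t$ proves Part (2).
\end{proof}

\begin{proof}[Proof of Part (3) of Theorem~\ref{thmB}]
Let $\varphi$ be Lipschitz, and put $Y_j=\varphi\circ f_{0,j}-\mu_j(\varphi)$. Use \eqref{disint} at time $0$ with $\rho=1$. For $0\le i\le j$,
\[
\pi_t(\psi_tY_iY_j)=\big((f_{0,i})_*\pi_t\big)\Big(\widetilde\psi_t\cdot\big(\varphi\circ f_{i,j}-\mu_j(\varphi)\big)\Big),\qquad\widetilde\psi_t=(\psi_t\circ f_{i,0})\big(\varphi-\mu_i(\varphi)\big).
\]
By \eqref{recover}, $(f_{0,i})_*\pi_t\in\cS_i(a)$. By backward contraction, the leaf norm of $\widetilde\psi_t$ is bounded independently of $i$ and $t$. So \eqref{leaf} yields
\[
\Big|\int Y_iY_j\,dm\Big|\le C_\varphi\theta^{j-i},\qquad\text{and hence}\qquad\int\Big(\sum_{j<n}Y_j\Big)^2dm\le C_\varphi n .
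\]
Chebyshev's inequality and the Borel--Cantelli lemma show that $n^{-1}\sum_{j<n}Y_j\to0$ almost everywhere along the squares $n=k^2$. The $Y_j$ are uniformly bounded, so convergence holds along all $n$. Applying this to a countable set of Lipschitz functions which is dense in $C(M)$ completes the proof.
\end{proof}

\end{document}
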